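# Near-Hagedorn Thermodynamics and Ricci Flow: the Thermal Scalar to Four Derivatives in Curved Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correction terms to the random walk action of near-Hagedorn type II strings through fourth order in derivatives, for any slowly varying stationary background with NS-NS and R-R flux. Apart from one explicit ζ(3) term, they amount to using Perelman's Schrödinger operator on the geometry obtained by backward Ricci flow for a time α′ ln 2. As an application we derive two further orders of the strong coupling Hagedorn temperature of planar N = 4 super Yang-Mills theory, previously known only from numerical fits.

## 1 Introduction

Close to the Hagedorn temperature, a string gas is governed by the thermal scalar, the lightest state that winds the Euclidean time circle [1, 2]. Its worldline is the random walk traced out by a long string. Kruczenski and Lawrence obtained this walk from the torus path integral by discarding all higher worldsheet Fourier modes [3].

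Mertens, Verschelde and Zakharov showed that the discarded modes matter [4]. They integrated them out in flat space. In curved space they inferred an additional potential $K(x)$ from the lowest order field theory action. Its worldsheet derivation and the general α′ corrections were left open.

These corrections have since become testable. The Hagedorn temperature of planar N = 4 super Yang-Mills theory can be computed numerically from the quantum spectral curve [5, 6]. With $g=\sqrt\lambda/4\pi$, Ekhammar, Minahan and Thull found

$$T_H\approx0.39894\sqrt g+0.15916-\frac{0.00865}{\sqrt g}+\frac{0.0356}{g}-\frac{0.008196}{g^{3/2}}-\frac{0.00671}{g^2}.\tag{1.1}$$

The lowest order action gives the first two terms [7]. The next two need corrections proportional to ln 2 [6, 8]. Harmark proposed a covariant form for these, fixing one coefficient from plane waves and another from the numerical data [9]. He also noticed that they combine into the shift $G_{\mu\nu}\to G_{\mu\nu}+2\alpha'\ln2\,R_{\mu\nu}$. The mass correction was obtained from the worldsheet in [10], and chemical potentials were included in [11, 12]. All of this work stops at two derivatives of the background. The last two terms of (1.1) require four derivatives, and their analytic form was posed as a problem in [6].

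Here we derive the thermal scalar operator through four derivatives, with no fitted coefficient. The result is equation (3.9). It contains $K(x)$ and Harmark's proposal as its lowest terms, and it gives closed forms for all six coefficients in (1.1).

Two ingredients have an earlier history. The ln 2 coupling of the type 0 tachyon to R-R flux goes back to the four-point amplitude of [13], see also [14]. The operator $-\nabla^2+R/4$ appeared in the finite-size spectrum of sigma models [15] before Perelman used it for Ricci flow [16], and its $H$-field extension is discussed in [17].

The plan is as follows. In section 2 we integrate out the higher Fourier modes at one worldsheet loop. Two and three loops contribute at the same order, and section 3 obtains them from amplitudes with up to six legs. Section 4 compares the result with exact and numerical results. The integrals and an eigenvalue expansion are given in the appendices.

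## 2 Path integral for singly wound strings

### 2.1 The worldsheet Hamiltonian on the thermal manifold

Consider type IIA or IIB strings at vanishing coupling on a stationary bosonic background. We identify $X^0\sim X^0+\beta$ and write $\mu=\beta/2\pi$. All fields, including $\ln G_{00}$, vary on a scale $L$ with $\epsilon=\sqrt{\alpha'}/L\ll1$. This excludes horizons.

In the singly wound sector, spacetime spinors are antiperiodic on the worldsheet and have no zero modes. The lowest states are wavefunctions of the bosonic zero mode, separated from the oscillator states by a gap of order one. Integrating out the oscillators turns $\mathcal H=2(L_0+\bar L_0)$ into a differential operator on these wavefunctions, defined up to similarity transformations.

We work in string perturbation theory and take the following standard statements as input.

- The Hagedorn temperature is reached when the lowest eigenvalue of $\mathcal H$ on $X^0$-independent wavefunctions vanishes. The singular part of the free energy is [2, 4]
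$$\beta F=-\int^\infty\frac{d\tau_2}{\tau_2}\,\mathrm{Tr}\,e^{-\pi\tau_2\mathcal H}.\tag{2.1}$$
- R-R backgrounds are described by the pure spinor sigma model [18]. Its amplitudes agree with RNS amplitudes, including in the antiperiodic sector [19].
- The type II field equations and massless tree amplitudes have no corrections of relative order α′ or α′² [20]. We use field variables in which this is manifest.

The relevant classical strings are $X=x(\tau)+\mu\sigma\,\partial_0$, with tangent vectors $J_\pm=\dot x\pm\mu\,\partial_0$. Call a term in $\mathcal H$ of type $(d,j)$ if it has $d$ derivatives of the background and degree $j$ in $\dot x$ and $\mu$. Each R-R field strength, multiplied by $e^\Phi$, counts as one derivative.

Such a term carries $\alpha'^{(d-j)/2}$ and arises at $1+(d-j)/2$ loops. Near the Hagedorn temperature $J_\pm\sim\sqrt{\alpha'}$, so its size is $\epsilon^d$ whatever the loop order. At four derivatives we therefore need the types $(4,4)$, $(4,2)$ and $(4,0)$.

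### 2.2 Integrating out the higher Fourier modes

Choose a frame invariant under $\partial_0$. Both the bosonic and the fermionic fluctuations then obey equations of the form

$$D_+Y=-m_+Z,\qquad D_-Z=-m_-Y,\qquad D_\pm=\partial_\tau\pm(\partial_\sigma+a_\pm).\tag{2.2}$$

Here $D_\pm$ are the derivatives along $J_\pm$ with the two torsionful connections, and all coefficients depend only on τ.

For the bosons, (2.2) is the linearized string equation, with

$$m_+=1,\qquad m_-Y=-R(Y,J_-)J_+,\tag{2.3}$$

where $R$ is the curvature of the connection in $D_-$.

For the fermions, the linearized equations are triangular. The fields $d_\alpha$ are covariantly chiral, as holomorphy of the BRST current requires. At $d_\alpha=0$ the two sixteen-component spinors obey the Green-Schwarz equations. These contain overall factors $\gamma\cdot J_\pm$, which are invertible because the Virasoro constraints are not imposed. What remains is (2.2), with $m_\pm$ the R-R terms of the two gravitino variations along $J_\pm$.

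The chiral fields and the ghosts have singlet ground states. A σ-independent connection does not excite them, so they give no four-derivative term at one loop.

For the mode $e^{in\sigma}$, put $Z=UY$. Then

$$2in\,U=m_-+\mathcal DU-Um_+U,\qquad \mathcal DU\equiv\dot U-a_-U-Ua_+,$$

which is solved by

$$U=\frac{m_-}{2in}+\frac{\mathcal Dm_-}{(2in)^2}+\frac{\mathcal D^2m_--m_-m_+m_-}{(2in)^3}+\dots$$

The frequencies of these solutions add up to $\Omega_n=\mathrm{tr}(n-im_+U)$. For $n>0$ they are the positive frequencies. For $n<0$ the positive frequencies belong to the complementary solutions, and they add up to $-\Omega_n$ because the system is traceless.

Since $\mathcal H$ is twice the energy, a bosonic pair $\pm n$ contributes

$$\Omega_n-\Omega_{-n}=2n\,\mathrm{tr}\,1-\frac{\mathrm{tr}\,m_+m_-}{n}-\frac{Q}{4n^3}+\dots,$$

$$Q=\mathrm{tr}\left[(m_+m_-)^2-m_+\mathcal D^2m_-\right].\tag{2.4}$$

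Fermions contribute with the opposite sign and with $n\in\mathbb Z+\frac12$. Each power of $1/n$ costs one derivative. The four-derivative term is therefore a convergent sum, independent of the regulator:

$$\mathcal H_\zeta=-\frac{\zeta(3)}{4}\,(Q_B-7Q_F).\tag{2.5}$$

The subscripts refer to bosons and fermions. Total τ-derivatives in $Q$ may be dropped, since they are commutators with the leading Hamiltonian.

## 3 Higher-loop corrections: the field theory action

### 3.1 A candidate operator

As in [4], we T-dualize the thermal circle. The thermal scalar becomes a momentum mode of the ground state with antiperiodic spinors, which is the type 0 tachyon. It is enough to find its operator $\mathcal H$ on a general ten-dimensional type II background, with $J_\pm=\alpha'P$.

Define fields depending on a parameter $u$ by the backward generalized Ricci flow

$$\partial_uG_{\mu\nu}=2R_{\mu\nu}-\tfrac12H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma},\qquad \partial_uB_{\mu\nu}=-\nabla^\rho H_{\rho\mu\nu},\tag{3.1}$$

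starting from the physical background at $u=0$. Only the Taylor expansion to order $u^2$ is needed. The candidate is

$$\mathcal H_*=\alpha'\left[-\nabla^2+\tfrac14R-\tfrac1{48}H^2\right]_{u=\alpha'\ln2}-2.\tag{3.2}$$

We will show that

$$\mathcal H=\mathcal H_*+\mathcal H_\zeta+O(\epsilon^6).\tag{3.3}$$

Expand at fixed $P$ as $\mathcal H=-2+\alpha'\mathcal H_1+\alpha'^2\mathcal H_2+\alpha'^3\mathcal H_3+\dots$. The tachyon is real, so $j$ is even, and then so is $d$. Beyond tree level $j\le d$. The terms with $d<6$ are thus $\mathcal H_1$, $\mathcal H_2$, the $(4,2)$ part of $\mathcal H_3$, and the $(4,4)$ term. The last one is (2.5) and is absent from $\mathcal H_*$. We must show that the others agree with (3.2).

We compare the amplitudes of the two operators for scattering from momentum $P-q/2$ to $P+q/2$, with $P\cdot q=0$. The background consists of plane waves of momenta $k_i$, completed perturbatively to a solution, and $q=\sum k_i$. NS-NS waves have polarizations $e\otimes\bar e$, and R-R waves have field strengths $\chi\otimes\bar\chi$. Bars denote right-movers. We write

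$$v^a_{ij}=\chi_i\gamma^a\chi_j,\qquad t_{ij}=\tfrac{\alpha'}2\,k_i\cdot k_j,\qquad t=\sum_{i<j}t_{ij}.$$

The amplitudes $A_*$ of the candidate have three useful properties.

1. **They are factorized.** By this we mean that left and right polarizations are never contracted with each other, as in string theory. Indeed, the bracket in (3.2) equals $e^{-\Phi}(-\nabla^2+2\nabla\Phi\cdot\nabla+\frac14\mathcal R)e^{\Phi}$, with $\mathcal R$ the generalized scalar curvature. This operator, the flow and the type II equations all have $O(10)\times O(10)$ covariant forms [21], whose Feynman rules keep the two kinds of index separate [22].

2. **The linear coupling to any metric perturbation is $-\alpha'h^{\mu\nu}P_\mu P_\nu$.** The Laplacian also produces $\frac14(h^{\mu\nu}q_\mu q_\nu-q^2h^\mu{}_\mu)$, but this cancels against $R/4$.

3. **They are finite sums of exponentials.** In de Donder gauge, the linearized flow multiplies a mode of momentum $k$ by $e^{uk^2}$. Solving (3.1) iteratively gives
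$$A_*=\sum_\pi C_\pi\,16^{\,t_\pi}.\tag{3.4}$$
Here π partitions the waves into blocks that each produce an NS-NS field, and $t_\pi$ is the sum of the $t_{ij}$ within blocks. The $C_\pi$ contain only the overall power of α′.

### 3.2 Possible contact terms

Suppose the two operators agree for fewer than $N$ waves. The poles then cancel in the difference of their $N$-wave amplitudes. The residues involve independent sums over left and right polarizations, so what is left is a factorized, gauge invariant polynomial. If it vanishes for $P\cdot q=0$, a similarity transformation removes it.

Every wave costs at least one derivative, so we need only $N\le4$. Possible differences of type $(6,0)$ do not affect the terms quadratic in $P$ that we need from $\mathcal H_3$. The number of R-R waves is even, which leaves four cases.

**Only NS-NS waves.** Put both tachyons in the $(-1,-1)$ picture. For $N\le4$ there is a direction orthogonal to $P$, the $k_i$ and the $e_i$, and likewise for the right-movers. Massless states polarized along these directions give the same integrand as the tachyons, and this integrand does not involve $P^2$.

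The amplitude is therefore that of a minimally coupled scalar, with no corrections of relative order α′ or α′². The candidate gives the same answer, because an NS-NS solution has $\mathcal R=0$ and is fixed by (3.1) up to gauge transformations.

**Two R-R waves.** The pair sources the NS-NS field $h+b\propto v_{12}\otimes\bar v_{12}/t_{12}$. Properties 2 and 3 give

$$A_*\propto(P\cdot v_{12})(P\cdot\bar v_{12})\,\frac{16^{\,t}}{t}.$$

This is the string amplitude (A.2) up to relative order α′³. The normalizations agree because the graviton poles do.

**Two R-R waves together with NS-NS waves.** Use $P\cdot q=0$ to eliminate $P\cdot k_1$, where wave 1 is R-R. Gauge invariance then holds separately at each degree in the momentum $k$ of an NS-NS wave.

At degree one, that wave enters through $k\,(e\cdot\bar e)$ or $k\wedge e\wedge\bar e$. The first is not factorized. The second is factorized only if all three indices are contracted with momenta. This takes $P$ and two further $k_i$, and so exceeds four derivatives.

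There is thus a single NS-NS wave, at degree two. With $f=k\wedge e$, the gauge invariant left-moving structures are

$$W_+=v_{12}^af_{ab}P^b,\qquad W_-=\chi_1\gamma^{abc}\chi_2\,f_{ab}P_c.$$

They have opposite symmetry under $1\leftrightarrow2$. Bose symmetry leaves two terms, both in $\mathcal H_3$:

$$y_1W_+\overline W_++y_2W_-\overline W_-.\tag{3.5}$$

**Four R-R waves.** No $k_i$ can appear. The product $\mathbf{16}^{\otimes4}$ contains no vector, two singlets and three copies of the symmetric traceless tensor. The singlets are spanned by the three pairings $v_{ij}\cdot v_{kl}$, whose sum vanishes by the Fierz identity. The tensors give the three pairings $(P\cdot v_{ij})(P\cdot v_{kl})$. Bose symmetry leaves

$$\begin{aligned}\sum_{\text{pairings}}\Big[&(y_0+y_3\alpha'P^2)(v_{12}\cdot v_{34})(\bar v_{12}\cdot\bar v_{34})\\&+y_4\alpha'(P\cdot v_{12})(P\cdot v_{34})(\bar v_{12}\cdot\bar v_{34})\\&+y_5\alpha'(v_{12}\cdot v_{34})(P\cdot\bar v_{12})(P\cdot\bar v_{34})\Big].\end{aligned}\tag{3.6}$$

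So $\mathcal H_1$ already agrees with the candidate. The remaining ambiguity consists of $y_0$ in $\mathcal H_2$ and $y_1,\dots,y_5$ in $\mathcal H_3$.

### 3.3 Fixing the coefficients

Since the $y_i$ are constants, we may use special complex kinematics. Split ten-dimensional space into five planes, and place the $k_i$ in planes 1 and 2 and $P$ in plane 3. For the polarizations (A.5), only $v_{12},v_{23},v_{34},v_{41}$ are nonzero, they lie in planes 4 and 5, and $t_{13}=t_{24}=0$.

The fields sourced by pairs are then moduli of the last four directions. The field sourced by all four waves has no left index in plane 3, since the left polarizations carry no net charge under rotations of that plane. By property 2, none of these fields couples linearly. Only the kinetic term of the moduli inside $\frac14R-\frac1{48}H^2$ survives:

$$A_*\propto\frac{t_{23}+t_{41}}{t_{12}t_{34}}\,16^{\,t_{12}+t_{34}}+\frac{t_{12}+t_{34}}{t_{23}t_{41}}\,16^{\,t_{23}+t_{41}}.\tag{3.7}$$

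Appendix A shows that the string amplitude has this form through relative order α′. The leading orders are already known to agree, and the first structure in (3.6) is nonzero here. Hence $y_0=0$. Neither amplitude depends on $P^2$, so $y_3=0$ as well.

The two operators now agree through $\mathcal H_2$, and this lets us find the other constants without solving the nonlinear flow. Suppose that only two partitions contribute to (3.4), with exponents $t$ and $t'$. The first three orders in α′ of $A_*$ then satisfy

$$2A^{(2)}-\ln16\,(t+t')\,A^{(1)}+(\ln16)^2\,tt'A^{(0)}=0.\tag{3.8}$$

The string amplitude has the same $A^{(0)}$ and $A^{(1)}$. Evaluated on the string amplitude, the left side of (3.8) is therefore twice the difference between the two amplitudes at the next order.

Appendix A evaluates three such configurations. In each one, the string amplitude is its leading term times a single exponential, up to relative order α′³.

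| Configuration | $t'$ | Exponential | Consequence |
|---|---|---|---|
| Five points, (A.3) | $t_{12}$ | $16^{t}$ | $y_2=0$ |
| Five points, (A.4) | $t_{12}$ | $16^{t'}$ | $y_1=0$, given $y_2=0$ |
| Six points, (A.8) | $t_{12}+t_{34}$ | $16^{t'}$ | $y_4=0$ |

The last column follows because either exponential solves (3.8). Exchanging left and right gives $y_5=0$. This establishes (3.3).

### 3.4 Dimensional reduction and the particle path integral

Write $ds^2=e^{2\varphi}(dX^0+A)^2+g_{ij}dx^idx^j$ and $b_i=B_{0i}$. Removing $e^\varphi$ from the measure adds to the reduced Laplacian the potential

$$K=\tfrac12\nabla^2\varphi+\tfrac14(\nabla\varphi)^2=\frac{\nabla^2G_{00}}{4G_{00}}-\frac{3}{16}\frac{(\nabla G_{00})^2}{G_{00}^2},$$

where derivatives now refer to $g_{ij}$. The usual Kaluza-Klein formulas give

$$K+\tfrac14R-\tfrac1{48}H^2=\tfrac14\left[R_g-(\nabla\varphi)^2-\tfrac14e^{2\varphi}(dA)^2-\tfrac14e^{-2\varphi}(db)^2-\tfrac1{12}\hat H^2\right],$$

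with $\hat H$ the horizontal part of $H$. This is invariant under the T-duality $\varphi\to-\varphi$, $A\leftrightarrow b$. The flow commutes with T-duality [23].

The difference $\mathcal H-\mathcal H_*$ is of type $(4,4)$ in either frame, so it is given by (2.5) evaluated on the wound string. The thermal scalar operator is therefore

$$\boxed{\;\mathcal H=\left[\alpha'\left(-D^2+K+\tfrac14R-\tfrac1{48}H^2\right)+\frac{\mu^2G_{00}}{\alpha'}\right]_{u=\alpha'\ln2}-2-\frac{\zeta(3)}4(Q_B-7Q_F)+O(\epsilon^6)\;}\tag{3.9}$$

where $D_i=\nabla_i-i\mu b_i/\alpha'$, and $R$ and $H$ are ten-dimensional.

Inserting this in (2.1) gives the random walk action

$$\begin{aligned}S=\frac1{4\pi\alpha'}\int_0^{\tau_2}dt\,\Big[&g_{ij}\partial_tx^i\partial_tx^j\mp2i\beta\,b_i\partial_tx^i+\beta^2G_{00}-8\pi^2\alpha'\\&+4\pi^2\alpha'^2\left(K+\tfrac14R-\tfrac1{48}H^2\right)\Big]_{u=\alpha'\ln2}+\pi\int_0^{\tau_2}dt\,\mathcal H_\zeta.\end{aligned}$$

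The path measure is the one that generates the covariant Laplacian, and $\mathcal H_\zeta$ is evaluated at $\tau=-2\pi it$.

We can now compare with earlier results.

- For constant dilaton, $R-H^2/12$ vanishes at $u=0$. Dropping the flow and $\mathcal H_\zeta$ gives the action of [4], including $K$.
- For constant dilaton and $H=0$, the first order in $u$ gives the metric shift of [9]. Both coefficients of that proposal are now derived.
- With R-R flux, the flowed geometry is not a solution. The potential $R/4$ is then nonzero even when it vanishes on the physical background. This is a three-loop effect.

## 4 Comparison with exact and numerical results

### 4.1 The R-R plane wave

In the maximally supersymmetric plane wave, eight bosons and eight fermions have a common worldsheet mass $m\propto\mu$, and $G_{00}=1+m^2x^2/\mu^2$. The flow shifts $G_{00}$ by $-16um^2/\mu^2$, the scalar curvature stays zero, and $Q_B=Q_F=8m^4$. Equation (3.9) gives

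$$\frac{\mu^2}{\alpha'}=2-8m+16\ln2\;m^2-12\zeta(3)\,m^4+O(m^6).$$

This is the expansion of the exact Hagedorn condition, equation (3.19) of [9].

### 4.2 AdS₅ × S⁵

Set both radii to one, so that $\alpha'=1/\sqrt\lambda$ and $G_{00}=1+r^2$. The flow multiplies the AdS metric by $1-8u$ and the sphere metric by $1+8u$. Consequently

$$\frac{\alpha'}4R=\alpha'\left(\frac5{1+8u}-\frac5{1-8u}\right)=-\frac{80\ln2}{\lambda}+O(\lambda^{-2}).\tag{4.1}$$

The ground state is constant on the sphere, so we need $Q$ only for motion in AdS. In a frame parallel along τ we have $a_+=a_-=a$, a rotation at rate $\mu r$ in the $(X^0,r)$ plane.

For the bosons,

$$m_-=J_+\cdot J_--J_-J_+^T,\qquad 2\dot a=J_+J_-^T-J_-J_+^T.$$

Up to a total derivative, $\mathrm{tr}\,\mathcal D^2m_-=\mathrm{tr}[(2\dot a+4a^2)m_-]$. Thus

$$Q_B=3(J_+\cdot J_-)^2+J_+^2J_-^2-4\left[(J_+\cdot J_-)\,\mathrm{tr}\,a^2-J_+\cdot a^2J_-\right].\tag{4.2}$$

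For the fermions, the Killing spinor equation gives $m_\pm=\frac12\gamma\cdot J_\pm$, and its integrability gives $2\dot a=[m_+,m_-]$. The string equation gives $\dot m_-=-[a,m_-]$, so $\mathcal D^2m_-=(4a^2-2\dot a)m_-$. On spinors $a^2=-\mu^2r^2/4$, and

$$Q_F=\mathrm{tr}\left[m_+^2m_-^2-4m_+a^2m_-\right]=J_+^2J_-^2+4\mu^2r^2\,J_+\cdot J_-.\tag{4.3}$$

These expressions can be checked outside the thermal sector. Take $\mu=0$ and periodic fermions, which replaces 7 by 1 in (2.5). At string level $\mathcal N$ one has $J_\pm^2=-4\mathcal N\alpha'$, and the squared dimension shifts by $-12\mathcal N^2\zeta(3)/\sqrt\lambda$. This is the universal ζ(3) term of the short string spectrum [24].

The thermal ground state has $r^2\sim\dot x^2/\mu^2\sim\epsilon$. To first order in these quantities,

$$Q_B=4\mu^4+4\mu^2(\mu^2r^2-\dot x^2),\qquad Q_F=\mu^4-2\mu^2(\mu^2r^2-\dot x^2).$$

The brackets average to zero by the virial theorem, so $\langle\mathcal H_\zeta\rangle=\frac34\zeta(3)\mu^4+O(\epsilon^6)$.

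Define

$$s^2=2\sqrt\lambda-16\ln2,\qquad\omega=\tfrac12s^2\mu,$$

and let $\Lambda(\omega)$ be the lowest eigenvalue of $-\nabla^2+\omega^2(1+r^2)$ on static functions in unit AdS₅. With (4.1), the condition $\mathcal H=0$ becomes

$$\Lambda(\omega)=s^2+\frac{160\ln2}{s^2}-\frac{6\zeta(3)\,\omega^4}{s^6}+O(s^{-4}).\tag{4.4}$$

We solve this in appendix B. The result is

$$\boxed{\begin{aligned}T_H={}&\sqrt{\frac g{2\pi}}+\frac1{2\pi}+\frac{5-8\ln2}{8\pi\sqrt{2\pi g}}+\frac{45}{128\pi^2g}\\&+\frac{53-80\ln2-64\ln^22+6\zeta(3)}{(8\pi)^{5/2}\,g^{3/2}}+\frac{3759-8960\ln2-768\zeta(3)}{16384\,\pi^3g^2}+O(g^{-5/2}).\end{aligned}}\tag{4.5}$$

The first line is the formula conjectured in [6]. The second line compares with their fit as follows.

| Order | Equation (4.5) | Fit of [6] |
|---|---|---|
| $g^{-3/2}$ | $-0.008207$ | $-0.008196(3)$ |
| $g^{-2}$ | $-0.006643$ | $-0.00671(3)$ |

The values agree to 0.13% and 1%. The comparison is sensitive to both new terms: the curvature potential (4.1) contributes $-0.035$ to the first coefficient, and the ζ(3) term contributes $+0.0023$.

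The differences are nevertheless 3.6 and 2.2 times the quoted errors. Those errors refer to a truncated series fitted to data with $\sqrt g\le2.25$. Truncation is a plausible cause, but we have not refitted the data.

## 5 Conclusion

We have determined the type II thermal scalar operator up to terms with six derivatives. The corrections to the random walk are of three types.

- The metric and $B$-field are evolved by backward Ricci flow for a time α′ ln 2. This has a physical effect only in the presence of R-R flux.
- The potential $K$ is completed to the T-duality invariant combination $K+\frac14R-\frac1{48}H^2$, evaluated on the flowed geometry.
- There is one further term, proportional to ζ(3), which comes entirely from one worldsheet loop.

The amplitude comparison establishes the flow description only to this order. We do not know whether it accounts for all powers of ln 2 at six derivatives and beyond. Horizons, and bosonic and heterotic strings, are also outside the derivation. Within its range, (3.9) applies directly to ABJM theory and to nonzero chemical potentials, where the quantum spectral curve could test it further.

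## A Scattering amplitudes

RNS amplitudes are defined at $\mathcal H=0$, which fixes $P^2$. Nothing is lost by this restriction. In the pure spinor correlators, $P$ enters through the Koba-Nielsen factor and the zero mode of $\partial X$. With only NS-NS waves, the latter gives factors $P\cdot e$. In the R-R amplitudes below, balancing the θ's against their conjugates limits each chiral correlator to degree two in momenta. Its terms of highest degree in $P$ are products of $P\cdot e$ and $P\cdot v_{ij}$. So $P^2$ never appears.

Place the tachyons at $z=0$ and $z=\infty$, with incoming momenta $p_0=P-q/2$ and $p_\infty=-P-q/2$. Set $z_i=e^{w_i}$, $w_{ij}=w_i-w_j$, $\nu_i=\frac{\alpha'}2P\cdot k_i$ and

$$s_{ij}=\frac1{2\sinh(w_{ij}/2)},\qquad c_{ij}=\tfrac12\coth\frac{w_{ij}}2,\qquad\mathcal K=\prod_{i<j}s_{ij}^{-t_{ij}}\prod_ie^{\nu_iw_i}.$$

For chiral integrands $\mathcal I$ and $\mathcal I'$, let $\langle\mathcal I,\mathcal I'\rangle$ be the integral of $\mathcal I\,\overline{\mathcal I'}\,|\mathcal K|^2$ with measure $\prod d^2w_i/\pi$ and one $w_i$ fixed. It is defined by analytic continuation in the exponents.

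Let $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The basic integral is the complex beta function

$$I(t,\nu)=\langle s_{12},s_{12}\rangle=\gamma(t)\,\gamma\!\left(\tfrac{1-t}2+\nu\right)\gamma\!\left(\tfrac{1-t}2-\nu\right)=\frac{16^{\,t}}t\left[1+O(\alpha'^3)\right].\tag{A.1}$$

The last step uses $\psi(1)-\psi(\frac12)=2\ln2$ and the fact that $\ln[x\gamma(x)]$ and $\ln\gamma(\frac12+x)$ are odd in $x$.

### Four points

Take the tachyons in pictures $-1$ and $0$, and the R-R vertices in picture $-\frac12$. The left correlator is $(P\cdot v_{12})/(z_{12}\sqrt{z_1z_2})$, which is $(P\cdot v_{12})s_{12}$ on the cylinder. This gives the amplitude of [13],

$$A\propto(P\cdot v_{12})(P\cdot\bar v_{12})\,I(t,\nu_1).\tag{A.2}$$

### Five points

Add an NS-NS vertex in picture 0, with $e$ and $\bar e$ orthogonal to all momenta. Only its Lorentz current contributes. The Ward identity gives the left integrand

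$$s_{12}\left[W_1\frac{z_3}{z_{31}}+W_2\frac{z_3}{z_{32}}\right].$$

Here $W_i$ is $p_\infty\cdot v_{12}$ with $\chi_i$ rotated by $f$. At large $P$, the combinations $W_1\pm W_2$ are proportional to $W_\pm$, and they can be varied independently through the polarizations.

First choose $W_1=-W_2$ on both sides, which isolates $y_2$. The integrand is proportional to $s_{12}(c_{31}-c_{32})=s_{31}s_{32}$. Its integral is regular at $t_{12}=0$, where it factorizes:

$$I(t_{13},\nu_1)\,I(t_{23},\nu_2)=\frac{16^{\,t}}{t_{13}t_{23}}\left[1+O(\alpha'^3)\right].\tag{A.3}$$

Next choose $W_2=0$ on both sides, so that $W_+\neq0$. The integral is regular at $t_{23}=0$. With $\nu=\nu_3-t_{13}/2$, its value there is

$$I(t_{12},\nu_2)\,\gamma(t_{13})\gamma(1+\nu)\gamma(-\nu-t_{13})=\frac{16^{\,t_{12}}}{t_{12}}\,\frac{\nu}{t_{13}(\nu+t_{13})}\left[1+O(\alpha'^3)\right].\tag{A.4}$$

### Six points

Both tachyons are now in picture 0. Take $k_1,k_3$ holomorphic and $k_2,k_4$ antiholomorphic in planes 1 and 2, with $P$ in plane 3. Then $\nu_i=t_{13}=t_{24}=0$, and the other four $t_{ij}$ are free. The Dirac equations are solved by spinors with weights $\pm\frac12$ given by

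$$\chi_1=(+,+,+,+,+),\quad\chi_2=(-,-,-,+,-),\quad\chi_3=(+,+,+,-,-),\quad\chi_4=(-,-,-,-,+).\tag{A.5}$$

For type IIA, reverse the last entry for the right-movers.

After bosonization, the spin fields and superghosts give $1/(z_{12}z_{23}z_{34}z_{41})$. The two tachyon fermions give $(z_1z_3/z_2z_4)^{\pm1/2}$, each with coefficient $\frac12p_0\cdot p_\infty\propto1-t$. The chiral integrand is therefore $(1-t)\mathcal I$, where

$$\mathcal I=s_{12}s_{23}s_{34}s_{41}\cosh\frac{w_{12}+w_{34}}2=\left(c_{12}c_{34}+\tfrac14\right)s_{23}s_{41}=\left(c_{23}c_{41}+\tfrac14\right)s_{12}s_{34}.$$

In the variables $(w_{12},w_{23},w_{34},w_{41})$, consider the vector field

$$V=(c_{34}s_{23}s_{41},\;c_{41}s_{12}s_{34},\;c_{12}s_{23}s_{41},\;c_{23}s_{12}s_{34}).$$

Its components add up to zero on the surface $w_{12}+w_{23}+w_{34}+w_{41}=0$, so it is tangent to that surface. Using $s'=-sc$ and $c'=-s^2=\frac14-c^2$, its divergence there is $-\mathcal I$. Dropping the divergence of $\mathcal KV$ gives

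$$(1-t)\,\mathcal I\simeq-\tfrac14\left[(t_{23}+t_{41})\,s_{12}s_{34}+(t_{12}+t_{34})\,s_{23}s_{41}\right].\tag{A.6}$$

The cross term $\langle s_{12}s_{34},s_{23}s_{41}\rangle$ converges at $t_{ij}=0$, so it first matters at relative order α′³.

Near the origin, the diagonal term has only simple poles, in $t_{12}$, $t_{34}$ and $t_{23}+t_{41}$. At $t_{41}=0$ it equals

$$I(t_{12},0)\,I(t_{34},0)\,\gamma(1+t_{23})\,\gamma(-t_{23}/2)^2,$$

and similarly at $t_{23}=0$. These two restrictions determine it up to relative terms divisible by $t_{23}t_{41}$:

$$\langle s_{12}s_{34},s_{12}s_{34}\rangle=-\frac{4\cdot16^{\,t_{12}+t_{34}}}{t_{12}t_{34}(t_{23}+t_{41})}\left[1+O(t_{23}t_{41})+O(\alpha'^3)\right].\tag{A.7}$$

Using (A.6) for both chiralities now gives (3.7) through relative order α′.

To isolate $y_4$, keep the right-movers and replace two of the left-moving spinors by

$$\chi_2=(-,-,+,-,-),\qquad\chi_4=(-,-,+,+,+).$$

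Only $v_{12}$ and $v_{34}$ are then nonzero, and both point along the same null direction in plane 3. Just two partitions contribute to (3.4), and only the $y_4$ term survives in (3.6).

Bosonization gives the left integrand $(P\cdot v_{12})(P\cdot v_{34})s_{12}s_{34}$. Pairing it with (A.6) and setting $t_{41}=0$ yields

$$A\propto(P\cdot v_{12})(P\cdot v_{34})\,\frac{16^{\,t_{12}+t_{34}}}{t_{12}t_{34}}\left[1+O(\alpha'^3)\right].\tag{A.8}$$

## B Large ω limit of the AdS₅ eigenvalue

With $y=\sqrt{1+r^2}$, the eigenvalue equation is

$$(y^2-1)\Psi''+(5y-1/y)\Psi'-\omega^2y^2\Psi+\Lambda\Psi=0.$$

Substituting $\Psi'/\Psi=-\omega+\phi$ gives

$$(y^2-1)(\phi'+\phi^2-2\omega\phi)+(5y-1/y)(\phi-\omega)+\Lambda-\omega^2=0.$$

Regularity at $y=1$ requires $\Lambda=\omega^2+4\omega-4\phi(1)$. Expanding $\phi=\sum_j\phi_j\omega^{-j}$, we find in turn

$$\phi_0=-\frac1{2y}-\frac2{y+1},\qquad\phi_1=\frac1{8y^2}+\frac1{(y+1)^2},$$

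$$\phi_2=-\frac1{8y^3}-\frac1{4y^2}-\frac1{2(y+1)^2}-\frac2{(y+1)^3},\qquad2\phi_3(1)=3\phi_2'(1)+\phi_1(1)^2=\frac{273}{64}.$$

Hence

$$\Lambda=\omega^2+4\omega+6-\frac3{2\omega}+\frac3{\omega^2}-\frac{273}{32\omega^3}+O(\omega^{-4}).$$

The solution of (4.4) is then

$$\omega=s-2-\frac1s+\frac3{4s^2}+\frac{80\ln2-3\zeta(3)-\frac12}{s^3}+\frac{\frac{177}{64}+24\zeta(3)}{s^4}+O(s^{-5}).$$

Since $4\pi T_H=s^2/\omega$,

$$4\pi T_H=s+2+\frac5s+\frac{45}{4s^2}+\frac{\frac{53}2-80\ln2+3\zeta(3)}{s^3}+\frac{\frac{3759}{64}-320\ln2-12\zeta(3)}{s^4}+O(s^{-5}).$$

Inserting $s^2=8\pi g-16\ln2$ gives (4.5).

## References

[1] J. Atick and E. Witten, Nucl. Phys. B310 (1988) 291.

[2] G. Horowitz and J. Polchinski, hep-th/9707170.

[3] M. Kruczenski and A. Lawrence, hep-th/0508148.

[4] T. Mertens, H. Verschelde and V. Zakharov, arXiv:1305.7443.

[5] T. Harmark and M. Wilhelm, *Solving the Hagedorn temperature of AdS₅/CFT₄ via the Quantum Spectral Curve*, JHEP (2022).

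[6] S. Ekhammar, J. Minahan and C. Thull, arXiv:2306.09883.

[7] E. Urbach, arXiv:2202.06966; J. Maldacena, unpublished, as cited in [6].

[8] F. Bigazzi, T. Canneti and A. Cotrone, arXiv:2306.17126.

[9] T. Harmark, arXiv:2402.06001.

[10] F. Bigazzi, T. Canneti, F. Castellani, A. Cotrone and W. Mück, arXiv:2407.00375.

[11] S. Ekhammar, J. Minahan and C. Thull, arXiv:2512.05810.

[12] F. Bigazzi, T. Canneti, F. Castellani and A. Cotrone, arXiv:2608.24706.

[13] I. Klebanov and A. Tseytlin, hep-th/9811035.

[14] T. Skrzypek and A. Tseytlin, *On type 0 string theory in solvable RR backgrounds*, JHEP (2022).

[15] V. Fateev, E. Onofri and Al. Zamolodchikov, Nucl. Phys. B406 (1993) 521.

[16] G. Perelman, math/0211159.

[17] T. Oliynyk, V. Suneeta and E. Woolgar, hep-th/0510239; A. Tseytlin, hep-th/0612296.

[18] N. Berkovits and P. Howe, hep-th/0112160.

[19] N. Berkovits, arXiv:0712.0324.

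[20] D. Gross and E. Witten, Nucl. Phys. B277 (1986) 1.

[21] A. Coimbra, C. Strickland-Constable and D. Waldram, arXiv:1107.1733; J. Streets, C. Strickland-Constable and F. Valach, arXiv:2402.11069.

[22] W. Siegel, hep-th/9302036; O. Hohm, arXiv:1103.0032.

[23] P. Haagensen, hep-th/9604136; M. Garcia-Fernandez and J. Streets, arXiv:2008.07004.

[24] N. Drukker, arXiv:2612.45004, equation (2.13), and references therein.
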